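\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\rfac}[2]{{#1}^{\overline{#2}}}
\newcommand{\inlaw}{\;\stackrel{\mathcal L}{\longrightarrow}\;}
\DeclareMathOperator{\GG}{GenGamma}
\DeclareMathOperator{\BetaLaw}{Beta}

\title{Periodic P\'olya Urns, Rising Factorials,\\ and the Corner of a Young Tableau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
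In a periodic P\'olya urn, the replacement rule cycles through a fixed list.
Banderier, Marchal, and Wallner showed that a product of beta and generalized
gamma distributions is the limit law both for a family of such urns and for the
south-east corner of a random Young tableau of periodic triangular shape.
Their proof for tableaux passes through order polytopes, the density method,
trees, urns, and order statistics. We give a short proof which needs none of
these steps. Appending $r$ cells to the bottom row and counting the resulting
tableaux in two ways gives the $r$-th rising factorial moment of the number of
entries at least as large as the corner. It is a product over the hook lengths
of that row. The urn has moments of the same form, so one application of
Euler's limit formula for the gamma function proves both theorems in full
generality, with convergence of all moments. The same count gives limit laws
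for non-periodic shapes.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Periodic P\'olya urns}

The urn of Eggenberger and P\'olya~\cite{EP23} is the basic model of
reinforcement: each drawn ball goes back into the urn with a new ball of its
own colour. In~\cite{BMW20}, Banderier, Marchal, and Wallner let white balls
also arrive on a periodic schedule, and they discovered that this urn has the
same limit law as the corner of a large random Young tableau. The purpose of
the present article is to give a simpler proof of their result.

\begin{definition}\label{def:urn}
Fix integers $p\ge1$, $\ell_1,\dots,\ell_p\ge0$, $b_0\ge1$, and $w_0\ge0$, and
extend the sequence $(\ell_t)$ by $\ell_{t+p}:=\ell_t$. The associated
\emph{periodic P\'olya urn} initially holds $b_0$ black and $w_0$ white balls.
At step $t\ge1$, a uniformly chosen ball is returned together with one ball of
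the same colour and $\ell_t$ further white balls. Thus step $t$ has replacement
matrix $\left(\begin{smallmatrix}1&\ell_t\\0&1+\ell_t\end{smallmatrix}\right)$.
We write $B_t$ for the number of black balls after $t$ steps.
\end{definition}

The total number of balls after $t$ steps is
\[
 s_t:=b_0+w_0+t+\ell_1+\dots+\ell_t .
\]
We put $\ell:=\ell_1+\dots+\ell_p$, $q:=p+\ell$, and $\delta:=p/q$, so that
$s_{t+p}=s_t+q$. Throughout, $[a,b)$ is the set of \emph{integers} $h$ with
$a\le h<b$, and $\rfac{x}{r}:=x(x+1)\cdots(x+r-1)$.

\subsection{The generalized gamma product distribution}

The generalized gamma distribution $\GG(a,q)$ is the law of $G_a^{1/q}$, where
$G_a$ has density $x^{a/q-1}e^{-x}/\Gamma(a/q)$ on $(0,\infty)$.

\begin{definition}\label{def:Z}
Let $A:=[s_0,s_p)\setminus\{s_0,s_1,\dots,s_{p-1}\}$, a set with $\ell$
elements. The \emph{generalized gamma product distribution} is the law of
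\[
 Z:=\BetaLaw(b_0,w_0)\prod_{a\in A}\GG(a,q),
\]
where the factors are independent and $\BetaLaw(b_0,0):=1$.
\end{definition}

The elements of $A$ are the numbers $b_0+w_0+i$ with $1\le i\le p+\ell-1$ and
$i\ne\ell_1+\dots+\ell_j+j$ for $1\le j\le p-1$, which is how the product is
indexed in~\cite{BMW20}. By independence,
\begin{equation}\label{eq:mr}
 m_r:=\E(Z^r)=\frac{\rfac{b_0}{r}}{\rfac{s_0}{r}}
 \prod_{a\in A}\frac{\Gamma\bigl((a+r)/q\bigr)}{\Gamma(a/q)} .
\end{equation}

\begin{theorem}[Limit law for periodic urns]\label{thm:urn}
As $t\to\infty$,
\[
 \frac{p^\delta}{p+\ell}\,\frac{B_t}{t^\delta}\inlaw Z,
\]
with convergence of all moments.
\end{theorem}

We draw Young diagrams, or \emph{shapes}, in the French way, with the longest
row at the bottom. A \emph{Young tableau} fills a shape of $N$ cells with
$1,\dots,N$, increasingly to the right and upwards. Its \emph{south-east
corner} is the last cell of the bottom row.

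\begin{definition}\label{def:shape}
The \emph{periodic shape} $\Lambda_n$ has, from right to left, $w_0$ columns of
height $b_0$ and then, for $t=1,\dots,np$ in turn, $\ell_t$ columns of height
$b_0+t$.
\end{definition}

In the terminology of~\cite{BMW20}, this is the periodic pattern shape
$(\ell_1,\dots,\ell_p;n)$ shifted by a block $b_0^{w_0}$.

\begin{theorem}[Limit law for the south-east corner]\label{thm:corner}
Assume $\ell\ge1$. Let $N$ be the number of cells of $\Lambda_n$, and let $X_n$
be the south-east entry of a uniform random Young tableau of this shape.
As $n\to\infty$,
\[
 \frac{2}{p\ell}\,\frac{N-X_n}{n^{1+\delta}}\inlaw Z,
\]
with convergence of all moments.
\end{theorem}

These two limit laws are Theorems~3.8 and~4.23 of~\cite{BMW20}. The pattern
$(0,\dots,0,\ell)$ gives the Young--P\'olya urn of Theorem~1.6 there. If
moreover $(b_0,w_0)=(p,\ell)$, then $\Lambda_{n-1}$ is the triangular shape of
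parameters $(\ell,p,n)$, which gives Theorem~4.2 there.

\begin{example}\label{ex:running}
Take $p=2$, $(\ell_1,\ell_2)=(0,1)$, and $b_0=w_0=1$, the running example
of~\cite{BMW20}. The urn has successive sizes $2,3,5,6,8,\dots$, so $A=\{4\}$.
The columns of $\Lambda_n$ have heights $1,3,\dots,2n+1$, and $(N-X_n)/n^{5/3}$
converges in law to $\BetaLaw(1,1)\GG(4,3)$.
\end{example}

The following earlier works are the closest to our argument.
\begin{itemize}
\item Banderier, Marchal, and Wallner~\cite{BMW20} obtain
Theorem~\ref{thm:urn} from differential equations for generating functions.
For Theorem~\ref{thm:corner}, they compare the tableau with a tree through
densities on order polytopes, compare this tree with a smaller one through
order statistics, and encode the smaller tree by the urn. The idea of
lengthening the bottom row and applying the hook length formula is theirs: in
the proof of their Lemma~4.16, it shows that two polynomial densities are
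proportional.

\item Short proofs for urns are known. The moment formula of
Proposition~\ref{prop:urn} and its derivation are in Pek\"oz, R\"ollin, and
Ross~\cite[Lemma~4.2]{PRR19}; see also~\cite{PRR16}. Kuba~\cite{Kuba24} uses
rising factorial moments to reprove and extend the limit law for
Young--P\'olya urns, and notes that the method covers every periodic pattern.

\item Adjoining elements to a poset is a known way to turn moments of a label
into counts of linear extensions. Pan, Qiu, Wang, and Wang~\cite{PQWW26} obtain
in this way the mean and variance of the first entry of an alternating
permutation, and they express the mean corner entry of a tableau by a number of
skew tableaux.
\end{itemize}
Our contribution is on the tableau side. We observe that the lengthened row
gives all the moments of the \emph{discrete} corner entry directly
(Proposition~\ref{prop:tableau}). This one count replaces the whole chain of
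comparisons in~\cite[Sections~4.1--4.4]{BMW20}.

\subsection{Plan of the article}

Section~\ref{sec:urns} computes the moments of the urn and finds the limit law
of any sequence with moments of that form. Section~\ref{sec:tableaux} shows that
the corner of a tableau gives such a sequence, which completes the proof.
Section~\ref{sec:beyond} is a supplement on non-periodic shapes.

We quote only three classical facts.
\begin{itemize}
\item \emph{The hook length formula}~\cite{FRT54}. The hook length of a cell is
one plus the number of cells above it in its column or to its right in its row.
The number $f^\lambda$ of Young tableaux of a shape $\lambda$ with $N$ cells is
$N!$ divided by the product of all hook lengths.
\item \emph{Euler's limit formula}~\cite[Section~1.1]{AAR99}. For $x>0$, one has
$\rfac{x}{n}\sim n!\,n^{x-1}/\Gamma(x)$ as $n\to\infty$.
\item \emph{The method of moments}~\cite{FS31}, \cite[Section~3.3.5]{Durrett19}.
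Let $V_n\ge0$ be random variables and $C$ a constant. If
$\E(V_n^r)\to\mu_r\le C^r r!$ for all integers $r\ge1$, then exactly one law has
moments $(\mu_r)$, and $V_n$ converges to it in law.
\end{itemize}

\section{Moments of periodic P\'olya urns}\label{sec:urns}

\subsection{Rising factorial moments: a closed form}

The moments of $B_t$ depend on the integers which the size of the urn skips.
For $t\ge0$ and an integer $r\ge1$, define
\[
 H_t:=[b_0,s_t)\setminus\{s_0,s_1,\dots,s_{t-1}\},
 \qquad
 P_t(r):=\prod_{h\in H_t}\frac{h}{h+r}.
\]
Since $\rfac{(h+1)}{r}=\rfac{h}{r}\,(1+r/h)$, products over intervals telescope:
\begin{equation}\label{eq:tele}
 \prod_{h\in[a,b)}\frac{h}{h+r}=\frac{\rfac{a}{r}}{\rfac{b}{r}}
 \qquad(1\le a\le b).
\end{equation}

\begin{proposition}[Moments of the urn, after~\cite{PRR19}]\label{prop:urn}
For all $t\ge0$ and $r\ge1$,
\[
 \E\bigl(\rfac{B_t}{r}\bigr)=\rfac{s_t}{r}\,P_t(r).
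\]
\end{proposition}

\begin{proof}
Given $B_j=b$, the next step adds a black ball with probability $b/s_j$, and
this multiplies $\rfac{b}{r}$ by $1+r/b$. Hence
$\E(\rfac{B_{j+1}}{r}\mid B_j)=\rfac{B_j}{r}\,(1+r/s_j)$, and
\[
 \E\bigl(\rfac{B_t}{r}\bigr)=\rfac{b_0}{r}\prod_{j=0}^{t-1}\frac{s_j+r}{s_j}.
\]
By~\eqref{eq:tele}, $\rfac{b_0}{r}=\rfac{s_t}{r}\prod_{h\in[b_0,s_t)}h/(h+r)$.
After this substitution, the factors with $h=s_0,\dots,s_{t-1}$ cancel.
\end{proof}

\subsection{From the closed form to the limit distribution}

The next proposition contains all the asymptotic analysis needed for both
theorems.

\begin{proposition}[A common limit law]\label{prop:limit}
Let $t_n$ and $T_n$ be positive integers such that $t_n\to\infty$ and
$c_n:=T_n\,(t_n/p)^{\delta-1}\to\infty$. If the random variables $K_n\ge0$
satisfy
\[
 \E\bigl(\rfac{K_n}{r}\bigr)=\rfac{T_n}{r}\,P_{t_n}(r)
 \qquad\text{for all }r\ge1,
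\]
then $K_n/c_n$ converges to $Z$ in law and with all moments.
\end{proposition}

\begin{proof}
As $s_{t+p}=s_t+q$, the set $H_{kp}$ is the disjoint union of $[b_0,s_0)$ and
the $\ell$ progressions $\{a,a+q,\dots,a+(k-1)q\}$, $a\in A$.
By~\eqref{eq:tele}, Euler's formula, and~\eqref{eq:mr},
\begin{equation}\label{eq:euler}
 P_{kp}(r)=\frac{\rfac{b_0}{r}}{\rfac{s_0}{r}}
 \prod_{a\in A}\frac{\rfac{(a/q)}{k}}{\rfac{((a+r)/q)}{k}}
 \sim m_r\,k^{-r\ell/q}\qquad(k\to\infty).
\end{equation}
Now $\ell/q=1-\delta$ and $P_t(r)$ is non-increasing in $t$, so
$P_t(r)\sim m_r\,(t/p)^{r(\delta-1)}$ as $t\to\infty$ through all integers.
Also $T_n\to\infty$, because $T_n\ge c_n$ once $t_n\ge p$. Therefore
$\E(\rfac{K_n}{r})/c_n^r\to m_r$ for every $r$. The polynomial
$x^r-\rfac{x}{r}$ is a linear combination of the $\rfac{x}{j}$ with $j<r$, and
$c_n\to\infty$, so $\E(K_n^r)/c_n^r\to m_r$ as well.

Finally, the inequality of arithmetic and geometric means, applied to the
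$\ell$ variables $G_a$ and $p$ copies of $1$, gives
\[
 Z\le\prod_{a\in A}G_a^{1/q}\le\frac1q\Bigl(p+\sum_{a\in A}G_a\Bigr).
\]
So $\E(e^{Z/2})$ is finite, $m_r\le2^r r!\,\E(e^{Z/2})$, and the method of
moments applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:urn}]
By Proposition~\ref{prop:urn}, we may apply Proposition~\ref{prop:limit} with
$K_n=B_n$, $t_n=n$, and $T_n=s_n\sim qn/p$. Then $c_n\sim q\,(n/p)^\delta$.
\end{proof}

\begin{remark}[Origin of the factors]
In~\eqref{eq:euler}, the initial interval produces the beta factor and each
progression produces one generalized gamma factor. In~\cite{BMW20,Kuba24}, the
product runs over the sizes $s_j$ instead of the skipped sizes, and the Gauss
multiplication formula is then needed to recognize $Z$.
\end{remark}

\section{Urns, hooks, and Young tableaux}\label{sec:tableaux}

\subsection{The moments of the south-east corner}

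For a non-empty shape $\lambda$, let $H(\lambda)$ be the set of hook lengths of
its bottom row. These lengths are distinct, as they strictly increase from
right to left.

\begin{proposition}[Moments of the corner, for any shape]\label{prop:tableau}
Let $X$ be the south-east entry of a uniform random Young tableau of a shape
$\lambda$ with $N\ge1$ cells, and put $K:=N+1-X$. For all $r\ge1$,
\begin{equation}\label{eq:key}
 \E\bigl(\rfac{K}{r}\bigr)=\rfac{(N+1)}{r}\prod_{h\in H(\lambda)}\frac{h}{h+r}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\lambda^+$ be the shape $\lambda$ with $r$ new cells at the end of its
bottom row. We compute $f^{\lambda^+}/f^\lambda$ in two ways.

A tableau of shape $\lambda^+$ is determined by two data: the tableau of shape
$\lambda$ which records the relative order of the entries in the old cells, and
the $r$-element set $S\subset\{1,\dots,N+r\}$ of entries in the new cells. The
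only constraint is that the entry of the old corner be smaller than $\min S$.
If the tableau of shape $\lambda$ has south-east entry $x$, then the old corner
receives the $x$-th smallest number outside $S$. So the constraint says that $S$
avoids $\{1,\dots,x\}$. This leaves
$\binom{N+r-x}{r}=\rfac{(N+1-x)}{r}/r!$ choices for $S$, and averaging over the
tableaux of shape $\lambda$ gives
\[
 \frac{f^{\lambda^+}}{f^\lambda}=\frac{\E\bigl(\rfac{K}{r}\bigr)}{r!}.
\]

On the other hand, the new cells have hook lengths $1,\dots,r$, the old hook
lengths of the bottom row grow by $r$, and all other hook lengths are unchanged.
By the hook length formula,
\[
 \frac{f^{\lambda^+}}{f^\lambda}
 =\frac{\rfac{(N+1)}{r}}{r!}\prod_{h\in H(\lambda)}\frac{h}{h+r}.\qedhere
\]
\end{proof}

\subsection{The link between hooks and urns}

It remains to notice that the hook lengths of the bottom row of $\Lambda_n$ are
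the integers skipped by the urn.

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
The hook length of a cell of the bottom row is the height of its column plus
the number of columns to its right. In $\Lambda_n$, the $w_0$ columns of height
$b_0$ therefore give the hook lengths $[b_0,s_0)$. The group of $\ell_t$ columns
of height $b_0+t$ has $w_0+\ell_1+\dots+\ell_{t-1}$ columns to its right. It
gives the $\ell_t$ consecutive integers starting at $s_{t-1}+1$, that is, the
integers strictly between $s_{t-1}$ and $s_t$. Hence
\[
 H(\Lambda_n)=H_{np}.
\]
Moreover, the $k$-th period of $\Lambda_n$ consists of $\ell$ columns of height
$kp+O(1)$, so $N\sim p\ell n^2/2$.

By~\eqref{eq:key}, we may apply Proposition~\ref{prop:limit} with
$K_n=N+1-X_n$, $t_n=np$, and $T_n=N+1$. Then
$c_n=(N+1)\,n^{\delta-1}\sim p\ell\,n^{1+\delta}/2$. As $c_n\to\infty$, replacing
$K_n$ by $K_n-1=N-X_n$ changes neither the limit law nor the limits of the
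moments.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, $H(\Lambda_n)=\{1,4,\dots,3n+1\}$. The shape
$\Lambda_1$ has four cells and three tableaux, with south-east entries $2,3,4$.
So $K$ is uniform on $\{1,2,3\}$, in agreement with the values
$\E(K)=5\cdot\frac12\cdot\frac45=2$ and
$\E(K(K+1))=30\cdot\frac13\cdot\frac46=\frac{20}{3}$ given by~\eqref{eq:key}.
\end{example}

\section{Random Young tableaux of non-periodic shape}\label{sec:beyond}

Formula~\eqref{eq:key} holds for every shape. If one normalizes by the mean, a
limit law exists without any periodicity.

\begin{theorem}[Limit law for shapes which stabilize near the corner]
\label{thm:general}
Let $\lambda_n$ be shapes with $N_n$ cells, and let $K_n$ be the corresponding
variables of Proposition~\ref{prop:tableau}. Assume that $\E(K_n)\to\infty$ and
that the indicator function of $H(\lambda_n)$ converges pointwise to that of a
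set $H$. Then $K_n/\E(K_n)$ converges, in law and with all moments, to the
unique law with moments
\[
 \mu_r=\prod_{h\in H}\frac{(1+1/h)^r}{1+r/h}.
\]
\end{theorem}

\begin{proof}
Put $u_r(h):=(1+1/h)^r/(1+r/h)$. By~\eqref{eq:key},
\[
 \frac{\E\bigl(\rfac{K_n}{r}\bigr)}{\E(K_n)^r}
 =\frac{\rfac{(N_n+1)}{r}}{(N_n+1)^r}\prod_{h\in H(\lambda_n)}u_r(h).
\]
The first factor tends to $1$, since $N_n\ge\E(K_n)$. Bernoulli's inequality
gives $u_r(h)\ge1$, and~\eqref{eq:tele} gives
$\prod_{h\in[1,M)}u_r(h)=r!\,M^r/\rfac{M}{r}\le r!$ for every $M\ge1$. So the
numbers $\log u_r(h)$ are non-negative and summable. By dominated convergence,
the right-hand side above tends to $\mu_r$, and $\mu_r\le r!$. As in
Proposition~\ref{prop:limit}, the ordinary moments have the same limits because
$\E(K_n)\to\infty$, and the method of moments applies.
\end{proof}

\begin{example}[Triangles of any real slope]
Let $\alpha>0$, and let $\lambda_n$ have columns of heights
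$\lceil\alpha k\rceil$, $k=1,\dots,n$, from right to left. The sets
$H(\lambda_n)$ increase to $H=\{\lceil\alpha k\rceil+k-1:k\ge1\}$. Since
$H(\lambda_n)\subset[1,\lceil\alpha n\rceil+n)$, formulas~\eqref{eq:key}
and~\eqref{eq:tele} give
$\E(K_n)\ge(N_n+1)/(\lceil\alpha n\rceil+n)\to\infty$. So
Theorem~\ref{thm:general} applies, also when $\alpha$ is irrational.
\end{example}

\section{Conclusion and further work}

The urn and the corner of the tableau share a limit law because their rising
factorial moments are governed by one set of integers: the sizes skipped by the
urn, which are also the hook lengths of the bottom row. We end with two
questions.
\begin{itemize}
\item Pek\"oz, R\"ollin, and Ross~\cite{PRR16} found optimal \textbf{rates of
convergence} for a family of urns whose limit is a single generalized gamma
distribution. Does~\eqref{eq:key} lead to sharp rates in
Theorem~\ref{thm:corner}?
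\item Our count works because a chain of cells attached to the south-east
corner gives a Young diagram again. By transposition, the same is true of the
north-west corner. Is there an equally direct count for the \textbf{other cells
of the hypotenuse}?
\end{itemize}

\end{document}
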